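\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ppart}{Part}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\we}{\wedge}

\title{Embedded Lagrangians with a prescribed braid at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every smooth surface in the $4$--ball that bounds a given closed braid and has no closed components is isotopic to an exact Lagrangian in $\C^2$ that meets all large spheres in that braid. Thus the least genus of an embedded, orientable Lagrangian with a given knot at infinity is the smooth slice genus. Every braid, symmetric or not, is also the end of an embedded Lagrangian in $O(-1)\oplus O(-1)$ that has Maslov class zero and whose components are copies of $S^1\times\R^2$.
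\end{abstract}

\maketitle

The conjecture of Gopakumar and Vafa \cite{GV}, as extended by Ooguri and Vafa \cite{OV}, asks that a knot determine a Lagrangian in the bundle $O(-1)\oplus O(-1)$ over $\mathbb P^1$. Building on \cite{LMV}, Taubes \cite{T} attached to each closed braid an immersed Lagrangian in $\C^2$ that meets all large spheres in that braid. His Lagrangians have double points, and their removal by surgery adds topology and can destroy orientability. They give Lagrangians in $O(-1)\oplus O(-1)$ only when they are invariant under multiplication by $-1$. This article determines exactly which surfaces occur in $\C^2$, and it removes the symmetry hypothesis.

As in \cite{T}, identify $\C^2$ with $T^*\R^2$ by $a_1=x^1+ix^2$ and $a_2=p_2+ip_1$, and put $\la=p\cdot dx$ and $\om=d\la$. Write $a_1=\rho e^{i\theta}$. Let $B_R$ and $S_R$ be the ball and sphere of radius $R$. A \emph{closed braid} in $S_R$ is a link on which $a_1\ne0$ and $d\theta\ne0$. A properly immersed surface \emph{has end $\beta$} if it meets each sufficiently large sphere transversely in a closed braid that, after rescaling, is braid isotopic to $\beta$. A \emph{filling} of $\beta\subset S_1$ is a compact, properly immersed surface in $B_1$ with boundary $\beta$, with no closed components, and whose only singularities are transverse double points. It need not be connected or orientable.

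\begin{theorem}\label{t1}
Let $\Si$ be a filling of a closed braid $\beta$. There is an exact, properly immersed Lagrangian $L\subset\C^2$ with end $\beta$ such that, for all large $R$, an ambient isotopy of $B_1$ carries $R^{-1}(L\cap B_R)$ to $\Si$. If $\Si$ is orientable, then $L$ can be taken to have Maslov class zero.
\end{theorem}

Conversely, a Lagrangian with end $\beta$, transverse double points and no closed components meets a large ball in a filling. So no further surfaces are possible.

Section~\ref{s3} describes a circle action on $O(-1)\oplus O(-1)$ with reduced space $\C^2$. Say that a Lagrangian in $O(-1)\oplus O(-1)$ \emph{has end $\beta$} if, outside a compact set, it is the preimage of a Lagrangian surface with end $\beta$. The next two theorems hold for the K\"ahler form of \cite{T} and for the Ricci flat form of \cite{CdO}.

\begin{theorem}\label{t2}
Let $\Si$ be an embedded filling of a closed braid $\beta$. There is a circle invariant, properly embedded Lagrangian in $O(-1)\oplus O(-1)$ with end $\beta$ that is diffeomorphic to $S^1\times\operatorname{int}\Si$. Its Maslov class is zero if $\Si$ is orientable. If $\beta$ is a knot $K$, then the least first Betti number of a connected, orientable, invariant, embedded Lagrangian with end $\beta$ is $1+2g_4(K)$, where $g_4$ is the smooth slice genus.
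\end{theorem}

The slice genus plays no role if invariance is required only at infinity.

\begin{theorem}\label{t3}
Let $\beta$ be a closed braid with $k$ components. There is a properly embedded Lagrangian in $O(-1)\oplus O(-1)$ with end $\beta$ and Maslov class zero that is diffeomorphic to $k$ disjoint copies of $S^1\times\R^2$.
\end{theorem}

The closest earlier work in $\C^2$ is as follows. Chantraine \cite{C1} proved that a knot with an orientable Lagrangian filling and \emph{Legendrian} boundary has maximal Thurston--Bennequin number $2g_4-1$, which excludes many knots. He also observed \cite{C2} that quasipositive knots bound Lagrangians with non-Legendrian boundary, obtained from complex curves. Lin \cite{Li} built Lagrangian caps for stabilized knots. Dimitroglou Rizell \cite{DR} proved that a totally real concordance can be approximated by a Lagrangian one once both ends are stabilized enough; see \cite{Gu} for an explicit example of this flexibility. Steps 5--7 below prove a variant of his theorem, and the idea of trading stabilizations for the Lagrangian condition is his. The singular points that appear along the way are Givental's umbrellas \cite{Gi}, whose relation to stabilized unknots is discussed in \cite{NS}. The main new point is that the umbrellas can be removed, with no change of topology, through an end that remains a braid.

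In $O(-1)\oplus O(-1)$, Koshkin \cite{K} obtained a copy of $S^1\times\R^2$ from the conormal bundle of any knot; it is Lagrangian for a perturbed symplectic form. Lagrangians derived from conormal bundles are also used in \cite{DSV} and in the proof of the Ooguri--Vafa prediction by Ekholm and Shende \cite{ES}. The Lagrangians here instead have a braid as their end. We do not claim that they are special Lagrangian, or that counts of holomorphic curves on them give knot polynomials.

Section~\ref{s1} proves Theorem~\ref{t1}. Section~\ref{s2} lists the resulting sharp bounds and shows that they cannot be attained with the ends used in \cite{T}. Sections~\ref{s3} and~\ref{s4} prove Theorems~\ref{t2} and~\ref{t3}.

\section{The construction of Lagrangians in $\C^2$}\label{s1}

The construction has ten steps. It uses the standard neighborhood theorems and the following three facts about contact $3$--manifolds.
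\begin{itemize}
\item[(A)] An embedded arc that is Legendrian near its ends is isotopic to a Legendrian arc, within any given neighborhood and keeping the ends fixed \cite{Ge}.
\item[(B)] Two smoothly isotopic, oriented Legendrian knots become Legendrian isotopic after each is stabilized suitably often \cite{FT,DG}.
\item[(C)] A Legendrian unknot in the standard $S^3$ is Legendrian isotopic to an iterated stabilization of the Legendrian great circle \cite{EF}.
\end{itemize}
Weinstein's theorem is used in its relative form: a diffeomorphism between Lagrangian submanifolds extends symplectically to neighborhoods, and the extension can be prescribed near a closed subset.

Put $X=\{|p|\le1\}$ and $V=\{|p|=1\}$, with contact form $\la|_V$. A Legendrian $\La\subset V$ has the Lagrangian cone $C(\La)=\{(x,rp):(x,p)\in\La,\ r>0\}$. For $0\le\ve\le1$, the map
\begin{equation}\label{ident}
(x,p)\mapsto(1+(1-\ve)|x|^2)^{-1/2}(x,p)
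\end{equation}
embeds $\{\ve|x|^2+|p|^2\le1\}$ in $B_1$ and preserves $\theta$. For $\ve=0$ it identifies $X$ with the complement of the circle $\{|x|=1,\ p=0\}$. Move $\beta$ off this circle, and regard $\Si$ as a surface in $X$.

\begin{step}
This step introduces the local model. Give $\R^4$ coordinates $(\xi,\eta,t,h)$ and the form $d\eta\we d\xi+dh\we dt$. A function $n(t,\xi)$ defines a map
\begin{equation}\label{model}
M_n(u,t)=\big(u^2,\ \tfrac32un+u^3n_\xi,\ t,\ u^3n_t\big),
\end{equation}
where $n$ and its derivatives are evaluated at $\xi=u^2$. It is Lagrangian, since it pulls $\eta\,d\xi+h\,dt$ back to $d(u^3n)$. It is an immersion except where $u=0$ and $n(t,0)=0$. The choice $n=t$ gives the injective map
\[
U(u,t)=(u^2,\tfrac32tu,t,u^3),
\]
which is singular only at the origin.

An \emph{umbrella} is a point of a Lagrangian together with a Darboux chart in which the Lagrangian is the image of $U$. The form $du\we dt$ orients the surface near it. If $n=0$ and $n_t>0$ at a point $(t_0,0)$, then $M_n$ has an umbrella there, still oriented by $du\we dt$. To see this, take $(\xi,n)$ as new base coordinates and use the cotangent lift.

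To \emph{round} an umbrella, add $\ve u\gamma_1(u)\gamma_2(t)$ to $h$, where the $\gamma_i$ are bump functions equal to $1$ near $0$ and $\ve>0$ is small. Then $h$ is still strictly increasing in $u$. The result is a smooth embedding, though not a Lagrangian one.
\end{step}

\begin{step}
Umbrellas make it possible to stabilize a cone. Call a surface in a symplectization a \emph{product} if it is the image of a cone under an ambient isotopy that is the identity near the negative end and commutes with dilation near the positive end.

\begin{lemma}\label{l1}
Suppose that a Legendrian link $\La'$ is obtained from $\La$ by Legendrian isotopies and stabilizations. Then the symplectization contains an embedded Lagrangian with umbrellas that is the cone over $\La$ near the negative end and the cone over $\La'$ near the positive end. Its rounding is a product. It has one umbrella for each stabilization, and stabilizations of opposite sign on a component give oppositely oriented umbrellas.
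\end{lemma}

\begin{proof}
The case of a Legendrian isotopy is well known (compare \cite{C1}). Extend it to a compactly supported contact isotopy, lift this to the symplectization, and cut off the Hamiltonian near the negative end. This argument works in every dimension.

For a stabilization, choose coordinates $(\xi,y,z)$ near a point of $\La$ in which the contact form is $y\,d\xi-dz$ and $\La$ is the curve $(u^2,-\frac32u,-u^3)$. Let $t>0$ be the dilation coordinate, and put $\eta=ty$ and $h=z$. The cone is then $M_{-t}$.

Let $\chi$ be non-increasing on $[0,\infty)$, equal to $1-\xi$ on $[0,\frac12]$ and zero on $[1,\infty)$. Let $k(t)$ increase from $0$ to $2$ on a compact interval, with $k'>0$ where $k=1$. For small $\sigma>0$, replace $-t$ by
\[
n=t\big(k(t)\chi(\xi/\sigma)-1\big).
\]
The change stays in the chart, and it creates one umbrella, at $k=1$ and $u=0$.

Since $\eta$ and $h$ are odd in $u$, a double point requires $\eta=h=0$ at some $u\ne0$. The equation $\eta=0$ gives $\frac32n=-\xi n_\xi\ge0$. Hence $\chi\ge\frac12$ and $k\geq1$, so $n_\xi<0$ and $n>0$. But then $n_t=n/t+tk'\chi>0$, so $h\ne0$. Thus there are no double points.

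For large $t$ the surface is the cone over a curve with $y=u\,m(\xi)$. Here $m=\frac32-5\xi/\sigma$ for $\xi\le\sigma/2$, and $m<0$ for larger $\xi$. The Lagrangian projection of $\La$ has therefore gained one small loop, which is a stabilization. The function $t$ has no critical points on the rounded surface, so that surface is a product. Reversing the direction of $u$ along $\La$ reverses both the sign of the stabilization and the orientation of the umbrella.
\end{proof}
\end{step}

\begin{step}
This step represents $\beta$ by a Legendrian link in $V$. Let $P$ and $Y$ be the momenta conjugate to $\rho$ and $\theta$, so that $\la=P\,d\rho+Y\,d\theta$ and $|p|^2=P^2+Y^2/\rho^2$. On $V$ write $P=\cos\delta$ and $Y=\rho\sin\delta$. A Legendrian curve is determined by its cooriented front in the $(\theta,\rho)$ annulus.

We use fronts along which $\theta$ is strictly increasing. Such a front is required to be locally a smooth graph $\rho(\theta)$, except at finitely many cusps of the form
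\[
\rho=\rho_0+\kappa_1u^2,\qquad\theta=\theta_0-\kappa_2u^3,\qquad\kappa_1,\kappa_2=\pm1 .
\]
Here $\kappa_2$ is the sign of $Y$ at the cusp, and is called its \emph{type}. In the Darboux coordinates
\begin{equation}\label{cusp}
\xi=\kappa_1(\rho-\rho_0),\quad\eta=\kappa_1P,\quad t=\kappa_2Y,\quad h=-\kappa_2(\theta-\theta_0),
\end{equation}
the cone near such a cusp is exactly the image of $U$ with $t>0$. Its ray $u=0$ will be called a \emph{cusp ray}. The form $du\we dt$ gives opposite orientations to the cone at cusp rays of opposite type.

Call an arc of the front \emph{ordinary} if $P>0$ on it. Since $Y=-P\rho'(\theta)$, an ordinary arc has $\delta\in(0,\pi/2)$ where it falls and $\delta\in(-\pi/2,0)$ where it rises. A falling ordinary arc can be interrupted by a zigzag: a cusp, a rising arc with $\delta\in(\pi/2,\pi)$, and a second cusp. Both cusps have type $+1$. The mirror image is a zigzag on a rising arc, with two cusps of type $-1$. Small zigzags of these two kinds are stabilizations of the two signs.

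All these curves have $|\delta|<\pi$. So they are continuous closed braids, with the front as diagram and $\delta$ as height. Consider a crossing of a rising strand with a falling ordinary strand. The rising strand has the smaller $\delta$ if it is ordinary, and the larger $\delta$ if it is the middle arc of a zigzag. Both crossings are thus available, and every braid word can be drawn. For each $\theta$, the region $\{\rho>0,\ |\delta|<\pi\}$ is an open disc in the corresponding page of $S_1$. Hence every braid isotopy class arises.

Fix such a link $\La=\bigcup\La_j$ that is braid isotopic to $\beta$, and give each component both a rising and a falling ordinary arc. Adding small zigzags to $\La$ does not change its braid class.
\end{step}

\begin{step}
Isotope $\Si$ so that it agrees with $C(\La)$ near $V$. Choose a graph $\Gamma$ in the interior of the abstract surface whose complement is a union of half-open annuli $A_j$, one for each $\La_j$. Include the preimages of the double points among its vertices. Choose also an arc in each $A_j$ from a vertex to $\La_j$. This step makes $\Si$ Lagrangian near $\Gamma$ and these arcs.

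Near a vertex, $\Si$ can be made a Lagrangian plane or a transverse pair of Lagrangian planes, because transverse pairs of unoriented planes form a connected space. Next, fix a maximal forest in $\Gamma$. Each remaining edge determines a cycle. Coil this edge around a small symplectic disc until the integral of $\la$ over the cycle is zero.

Each edge or arc now has a neighborhood with coordinates $(t,h,w)\in\R^2\times\C$ in which it is the $t$--axis and $\om=dh\we dt+\frac i2dw\we d\bar w$. We may assume that $\Si=\{h=0,\ w\in\R\}$ near its ends. For any function $\vartheta(t)$, the strip
\[
w=se^{i\vartheta(t)},\qquad h=-\tfrac12s^2\vartheta'(t)
\]
is Lagrangian. Up to isotopy near its core, a strip is determined by a path in the $2$--sphere of normal directions. This sphere is simply connected, so $\Si$ can be isotoped to any such strip that matches it at the ends.

The total change of $\vartheta$ can be altered by any multiple of $2\pi$. This alters the Maslov index of the cycle by any even number. If $\Si$ is orientable these indices are even, and we make them zero.

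Nothing below changes $\Si$ near $\Gamma$, and $\Gamma$ carries its first homology. The assertions of Theorem~\ref{t1} about exactness and the Maslov class will therefore hold automatically.
\end{step}

\begin{step}
Steps 5--7 are carried out in each $A_j$. The points where $A_j$ is not Lagrangian lie in a disc in its interior. Choose a small Darboux ball $D$ that meets $\Si$ in a flat Lagrangian disc in $A_j$, away from those points. Choose a rectangle $Q\subset A_j$, with coordinates $(s,\tau)\in[0,1]^2$, that has those points in its interior. Its bottom edge $\tau=0$ is to lie on $\pa D$, its top edge $\tau=1$ on $V$, and the rest of it between the two. By Step 4 and Stokes' theorem, $\int_Q\om=\int_{A_j}\om=0$.

The neighborhood theorems provide coordinates $(s,\tau,y,z)$ near $\pa Q$ in which
\begin{equation}\label{collar}
\Si=\{y=z=0\},\qquad\om=d\la_0,\qquad\la_0=e^\tau(dz-y\,ds).
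\end{equation}
They can be chosen so that $\la_0$ is the radial Liouville form of $D$ near the bottom, with $\pa D=\{\tau=0\}$, and so that $\la_0=\la$ near the top, with $V=\{\tau=1\}$. Choose a tubular neighborhood of $Q$ whose fibers near $\pa Q$ are the $(y,z)$--planes.

\begin{lemma}\label{l2}
There is a small section of this neighborhood whose graph has the following properties. Near $\pa Q$ it is $\{y=0,\ z=z_0(s)\}$, with $z_0=0$ near $s=0$ and $s=1$. The pull-back $G\,d\tau\we ds$ of $\om$ satisfies $G=e^\tau z_0'(s)$ on two side strips along $s=0$ and $s=1$. Outside slightly narrower side strips, $G_s\ne0$ wherever $G=0$.
\end{lemma}

\begin{proof}
Write $\om|_Q=g\,d\tau\we ds$, and let $b$ be the restriction of $\om(\pa_\tau,\cdot)$ to the fibers. Near $\pa Q$ we have $b=e^\tau dz$. At a zero of $b$ we have $g\ne0$, because $\om$ is nondegenerate. Tilting the fibers toward $\pa_s$ changes $b$ by $g$ times an arbitrary covector. So we may assume that $b$ has finitely many zeros $(s_i,\tau_i)$, with distinct $s_i$.

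Away from these zeros, choose a section $\nu$ with $b(\nu)=e^\tau$ that equals $\pa_z$ near $\pa Q$. For any smooth section $\nu_1$, the graph of $f(s)\nu_1$ has
\begin{equation}\label{G}
G=g+f'\,b(\nu_1)+f\,\Theta(s,\tau,f,f')
\end{equation}
with $\Theta$ smooth.

First make $g$ nowhere zero on each line $s=s_i$. Let $\chi(\tau)\geq 0$ vanish near $\tau_i$ and equal $1$ outside a short interval on which $g(s_i,\cdot)\ne0$. Take $\nu_1=\chi\nu$. Take $f$ to be $C^0$--small and supported near $s_i$, with $f(s_i)=0$, and with $f'(s_i)$ large and of the sign of $g(s_i,\tau_i)$. By \eqref{G}, the new surface has $G\ne0$ on the line. The covector $b$ is unchanged near its zeros and changes by $O(|f|)$ elsewhere, so it has the same zeros. Regard the new surface as the zero section, and choose $\nu$ afresh.

Now $g\ne0$ on a thin strip about each line $s=s_i$, and $g=0$ on thin side strips on which \eqref{collar} holds. Fix $A>2\max|g|$. On each interval between consecutive lines or sides, take $\nu_1=\nu$ and
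\[
f(s)=\ell^{-1}A\,c(\ell s)\sin(\ell s),
\]
with $\ell$ large. The cut-off $c$ rises from $0$ to $1$ on an interval $[j\pi,j\pi+\pi/4]$ and falls to $0$ on an interval $[j'\pi-\pi/4,j'\pi]$, with $j$ and $j'$ integers. Its profile on these intervals is independent of $\ell$. Place these two transitions inside the thin strips.

During a transition $f'$ does not change sign, and its sign is set by the parity of $j$ or $j'$. In a strip where $g\ne0$, give it the sign of $g$. By \eqref{G},
\[
G=g+e^\tau f'+O(\ell^{-1}),\qquad G_s=e^\tau f''+O(1).
\]
So $G\ne0$ during these transitions. Between transitions, a zero of $G$ has $|\cos\ell s|\le\frac12$, and hence $G_s\ne0$ there. On the side strips, \eqref{collar} gives $G=e^\tau f'$ exactly.
\end{proof}

Replace $Q$ by this graph. We still have $\int_Q\om=0$, because $\pa Q$ has moved only within $(s,z)$--planes, on which $\om$ vanishes.
\end{step}

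\begin{step}
This step makes $Q$ tangent to a Liouville vector field. By Lemma~\ref{l2}, the zeros of $G$ outside the side strips form disjoint arcs from the bottom to the top. Choose a vector field $W$ on $Q$ with $W\tau=1$ that is tangent to these arcs and equals $\pa_\tau$ near $\pa Q$ and on the side strips. Extend $s$ from the bottom edge to a function $\bar s$ that is constant along $W$. Then
\[
\om|_Q=\Upsilon\,z_0'(\bar s)\,d\tau\we d\bar s ,
\]
where $\Upsilon$ is smooth and positive, and equals $e^\tau$ near the bottom and on the side strips. Put
\[
Z=vW,\qquad v=\Upsilon^{-1}\Big(1+\int_0^\tau\Upsilon\,d\tau\Big)>0,
\]
the integral being taken along $W$. Then $\mu=\iota_Z(\om|_Q)$ satisfies $d\mu=\om|_Q$, and $v=1$ near the bottom and the sides.

Near the top, $\mu=(e^\tau+\Delta(s))z_0'(s)\,ds$ for a smooth function $\Delta$ that vanishes on the side strips. Since $\int_Q\om=0$, Stokes' theorem shows that $I(s)=\int_0^s\Delta z_0'\,ds$ also vanishes on both side strips.

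To remove $\Delta$, extend $\Si$ beyond $V$ by the cone $C(\La)$, along which \eqref{collar} persists. Let $c(\tau)$ rise from $0$ to $1$ on $[T-1,T]$, with $|c'|\le2$. Extend $Q$ over $1\le\tau\le T+1$ as the surface
\[
y=0,\qquad z=z_0(s)-e^{-\tau}c'(\tau)I(s).
\]
On it, $\om=(e^\tau-c'\Delta)z_0'\,d\tau\we ds$. Extend $\mu$ as $(e^\tau+(1-c)\Delta)z_0'\,ds$. For large $T$ both bracketed factors are positive. So $Z$ extends as a positive multiple of $\pa_\tau$, and $Z=\pa_\tau$ for $\tau\ge T$.

The form $\la_0$ now agrees with $\iota_Z\om$ at the points of the extended $Q$ near its boundary. In particular $\int_{\pa Q}\la_0=\int_Q\om$, so $\la_0$ extends to a primitive of $\om$ on a neighborhood of $Q$. The form $\iota_Z\om-\la_0$, defined along $Q$, restricts to a closed form on $Q$ that vanishes near $\pa Q$. So it equals $dH$ along $Q$, for a function $H$ that vanishes near $\pa Q$. The Liouville vector field of $\la_0+dH$ extends $Z$. It is the radial Liouville field of $D$ near the bottom, and $p\,\pa_p$ near the top.
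\end{step}

\begin{step}
By (A), isotope the bottom edge of $Q$ to a Legendrian arc in $\pa D$, keeping it fixed near its ends. Do this within so thin a neighborhood that all the orbits of $Z$ involved stay near $Q$ until they reach the top. Replace $Q$ by the strip swept out by the Legendrian arc. This strip is embedded and isotopic to $Q$, and it agrees with $Q$ near the sides. It is Lagrangian, since $\la_0+dH$ vanishes on it. Above the top, continue it by the flow of $p\,\pa_p$.

The surface is now Lagrangian outside $D$. For large $|p|$ it is the cone over a Legendrian knot $\La_j'$, which is smoothly isotopic to $\La_j$ within a thin tubular neighborhood of $\La_j$. Near $\pa D$ it is the cone over a Legendrian unknot. By (C) and Lemma~\ref{l1}, this unknot bounds a Lagrangian disc with umbrellas in $D$ that is flat near the center and conical near $\pa D$. Glue in this disc.

The rounding of the disc is a flat disc followed by a product, so it is parallel to a spanning disc of the unknot in $\pa D$. Such a spanning disc is unique up to isotopy. Therefore the rounding of the new surface is isotopic to $\Si$.
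\end{step}

\begin{step}
Apply (B) in the tubular neighborhood of each $\La_j$. By Lemma~\ref{l1}, the surface can then be continued so that, for large $|p|$, it is the cone over $\La$ with some small zigzags added.

Let $m$ be the total number of umbrellas so far. Use Lemma~\ref{l1} again to add $m$ zigzags of each kind to each component. Denote the resulting link again by $\La$, and the resulting Lagrangian with umbrellas by $L_1$. The rounding of $L_1$ is isotopic to $\Si$, since only products have been added.

Each annulus $A_j$, extended to infinity, now contains at most $2m$ umbrellas of each orientation. It contains at least $2m$ cusp rays of each orientation. So each umbrella can be joined to its own cusp ray, of the same orientation, by a properly embedded half-line in $A_j$. Choose these half-lines to be disjoint, and to leave each umbrella along $\{u=0,\ t\ge0\}$.
\end{step}

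\begin{step}
This step removes the umbrellas. Fix one of the half-lines. Because the orientations agree, the parametrization $U$ near the umbrella and the parametrization $U$ near the cusp ray extend to a single parametrization of a strip about the half-line. By Weinstein's theorem there is then a Darboux chart about the whole half-line in which $L_1$ is the image of $U$ for $t\ge-t_0$. It is the umbrella chart near $t=0$ and the chart \eqref{cusp} for large $t$. For some $\ve_0>0$ it contains the set
\[
\{t\geq-t_0,\quad|\xi|\le\ve_0,\quad|h|\le\ve_0,\quad|\eta|\le\ve_0(1+|t|)\}.
\]

Choose a function $\phi(t)<0$ with $0<\phi'\le1$ that equals $t$ for $t\le-t_0/2$ and $-1/t$ for large $t$. Let $\chi$ be non-increasing, equal to $1$ near $0$ and zero on $[1,\infty)$. For small $\sigma$, replace $U=M_t$ by $M_n$, where
\begin{equation}\label{smooth}
n=\big(1-\chi(\xi/\sigma)\big)\,t+\chi(\xi/\sigma)\,\phi(t).
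\end{equation}
The change is confined to $|u|\le\sqrt\sigma$ and $t\ge-t_0/2$. There $|\xi|\le\sigma$, $|h|\le\sigma^{3/2}$ and $|\eta|\le C\sqrt\sigma(1+|t|)$, so it stays inside the chart.

Since $n(t,0)=\phi(t)$ is never zero, $M_n$ is an immersion. Since $n_t>0$ and $n_{t\xi}\ge0$,
\begin{equation}\label{hu}
h_u=3u^2n_t+2u^4n_{t\xi}\ge3u^2n_t .
\end{equation}
So $h$ is strictly increasing in $u$, and $M_n$ is injective. Doing this for every umbrella yields a smooth Lagrangian $L_2$ with the same double points as $\Si$.

On the strip, both $L_2$ and the rounding of $L_1$ have the form $(u^2,\eta,t,h)$ with $h$ strictly increasing in $u$. On any compact range of $t$, a small isotopy makes $h_u>0$ for both, wherever they differ. Linear interpolation is then an isotopy from one to the other.

For large $t$ and $|u|\leq\sqrt\sigma$, all of these surfaces satisfy
\begin{equation}\label{eta}
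|\eta|\le Ct|u|,\qquad|\eta_u|\le Ct,\qquad|\eta_t|\le C|u|,
\end{equation}
with $C$ independent of $\sigma$. The function $F_\ve=\ve|x|^2+|p|^2$ equals $\ve\rho^2+\eta^2+t^2/\rho^2$, where $\rho=\rho_0+\kappa_1u^2$. For small $\sigma$ it follows that $\pa_tF_\ve\ge t/\rho^2$ there. Elsewhere the end is a cone on which $x$ is bounded. Thus all of these surfaces are transverse to the large level sets of each $F_\ve$ with $0\le\ve\le1$. By \eqref{ident}, $R^{-1}(L_2\cap B_R)$ is isotopic to $\Si$ for all large $R$.
\end{step}

\begin{step}
It remains to make the intersections with large spheres into braids. Away from the cusp rays, $L_2$ agrees with $C(\La)$ for large $|p|$, and $d\theta\ne0$ on these intersections. Near a cusp ray, $\theta-\theta_0=\pm h$. Put $F=F_1$. The derivative of $h$ with respect to $u$ along a level curve of $F$ is
\[
\mathcal D=h_u-h_tF_u/F_t .
\]
Where the cone is unchanged, $h_t=0$ and $\mathcal D=3u^2$. Where \eqref{smooth} has changed it and $t$ is large, \eqref{eta} gives $|F_u/F_t|\le C't|u|$. Also $|h_t|=|u^3\chi\phi''|\le2|u|^3n_t/t$. With \eqref{hu}, this gives
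\[
\mathcal D\ge(3-2C'u^2)\,u^2n_t .
\]
So in all cases, for $\sigma$ small and $t$ large, $\mathcal D=u^2\mathcal E$ with $\mathcal E$ smooth and positive.

The zero of $\mathcal D$ at $u=0$ is removed by tilting the ray. Let $\gamma(\xi)$ be a cut-off function with small support that equals $1$ near $0$. Given a small function $\psi(t)$ that vanishes until $t$ is large, replace $(\xi,\eta,h)$ on the strip by
\[
\tilde\xi=\xi+\psi\gamma,\qquad\tilde\eta=\eta/(1+\psi\gamma'),\qquad\tilde h=h-\psi'\gamma\tilde\eta .
\]
This preserves $\eta\,d\xi+h\,dt$, so the strip is still Lagrangian. The functions $\tilde\xi$ and $F$ are even in $u$, and $\tilde\eta$ and $\tilde h$ are odd. So the new $\mathcal D$ is even, and
\[
\mathcal D=-\psi'(t)\,\eta_u(0,t)+u^2\mathcal E_\psi(u,t).
\]
Here $\mathcal E_\psi$ depends continuously on finitely many derivatives of $\psi$ at $t$, and $\mathcal E_0=\mathcal E$.

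For large $t$ the function $\eta_u(0,t)=\frac32n(t,0)$ is nonzero, with a fixed sign. Choose $\psi$ so that $\psi'$ has the opposite sign for large $t$. Such a $\psi$ can be arbitrarily small in the Whitney $C^k$ topology for any $k$: take a sum of rapidly decreasing multiples of compactly supported functions, each monotone for large $t$. Then $\mathcal E_\psi>0$, and so $\mathcal D>0$ for large $t$. The perturbation is an isotopy, and it preserves the transversality found in Step 9.

Do this at every cusp ray, and call the result $L$. Each large sphere meets $L$ in a closed braid. In the coordinates $(\theta,\rho,\delta)$, its strands are uniformly close to those of $\La$ as functions of $\theta$. So it is braid isotopic to $\beta$. This proves Theorem~\ref{t1}.
\end{step}

\section{Genus, double points and graphical ends}\label{s2}

\begin{ppart}
Let $\beta$ be any closed braid that represents a knot $K$, and consider connected Lagrangians with end $\beta$. Theorem~\ref{t1} and its converse give the following.
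\begin{itemize}
\item The least genus of an embedded, orientable one is $g_4(K)$. In particular, there is an embedded Lagrangian plane with end $\beta$ if and only if $K$ is smoothly slice.
\item The least number of transverse double points of an immersed Lagrangian plane is the $4$--ball crossing number of $K$, that is, the least number for a smooth disc.
\item The least first Betti number of an embedded, non-orientable one is the smooth non-orientable $4$--ball genus of $K$.
\end{itemize}
One can also take $\Si$ to be the connected sum of a flat disc with any knotted $2$--sphere. This gives a properly embedded Lagrangian plane whose end is the one stranded braid and whose complement has the fundamental group of that $2$--knot. By contrast, Eliashberg and Polterovich \cite{EP} proved that a Lagrangian plane that is flat at infinity is unknotted.
\end{ppart}

\begin{ppart}
The Lagrangians of \cite{T} have \emph{graphical ends}: outside a disc in the $a_1$--plane, they are embedded $N$--sheeted coverings of that plane. A standard index count shows why Theorem~\ref{t1} needs ends of another kind.

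Suppose that $L$ has a graphical end and is oriented compatibly with the covering. Let $d_\pm$ count its positive and negative double points, and let $w$ be the exponent sum of its braid in the coordinates $(\theta,a_2)$. Then
\begin{equation}\label{index}
w-N=-\chi(L)+2(d_+-d_-).
\end{equation}

To prove this, take a vector field on $L$ that lifts $\pa_\rho$ near infinity. A compatible complex structure turns it into a normal field whose zeros have total index $-\chi(L)$. Near infinity this normal field is homotopic, up to sign, to $\pa_P$, since $\om$ pairs both of them nontrivially with the lift of $\pa_\rho$. The field $\pa_P$ points in the direction $ie^{-i\theta}$ of the $a_2$--plane. So the push-off of the braid along it has linking number $w-N$ with the braid. This linking number is the intersection number of $L$ with its push-off, which is the right side of \eqref{index}.

For an embedded, orientable Lagrangian whose graphical end is a knot, \eqref{index} forces $w-N\ge-1$. This fails for the $2$--stranded braid $\sigma_1^{-1}$, and for the figure eight braid $(\sigma_1\sigma_2^{-1})^2$. Theorem~\ref{t1} gives these two braids embedded Lagrangians of genus $0$ and $1$.
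\end{ppart}

\section{Lagrangians in $O(-1)\oplus O(-1)$}\label{s3}

Fix $a>0$. With the K\"ahler form of \cite[Section 4]{T}, the space $O(-1)\oplus O(-1)$ is the symplectic quotient
\[
\mathcal Y=\{(z,w,\zeta_1,\zeta_2)\in\C^4:|z|^2+|w|^2-|\zeta|^2=a\}/S^1 ,
\]
where $S^1$ acts with weights $(1,1,-1,-1)$. The function $|\zeta|$ is the norm on the fibers.

This form is $d(|\zeta|^2\Xi)$ plus a multiple of the Fubini--Study form, where $\Xi$ is a connection form on the unit sphere bundle. The Ricci flat form of \cite{CdO} has the same expression, with $|\zeta|^2$ replaced by its image under a diffeomorphism of $[0,\infty)$. A radial rescaling of the fibers carries one form to the other, so it is enough to treat $\mathcal Y$.

Consider the circle action
\[
[z,w,\zeta_1,\zeta_2]\mapsto[e^{i\varphi}z,w,e^{-i\varphi}\zeta_1,\zeta_2].
\]
It is one of the symmetries of the toric Lagrangians of Aganagic and Vafa \cite{AV}, and it preserves the holomorphic volume form. Use the coordinates $z_j=p_j+ix^j$ on $\C^2$. For $0<c<a$, define
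\[
\Phi(\varphi,c,z_1,z_2)=\Big[e^{i\varphi}\sqrt{c+|z_1|^2},\ \sqrt{a-c+|z_2|^2},\ e^{-i\varphi}z_1,\ z_2\Big].
\]
This is a diffeomorphism from $S^1\times(0,a)\times\C^2$ onto $\{0<|z|^2-|\zeta_1|^2<a\}$. Indeed $z$ and $w$ are nonzero on that set, and one inverts $\Phi$ by taking the representative with $w>0$.

The standard primitive on $\C^4$ pulls back to $\frac12c\,d\varphi+\frac12\sum\operatorname{Im}(\bar z_j\,dz_j)$. Hence the K\"ahler form pulls back to
\begin{equation}\label{prod}
\tfrac12\,dc\we d\varphi+\om .
\end{equation}
So the reduced space at each level $c\in(0,a)$ is $\C^2$, and no quotient by $\pm1$ is needed. Moreover $|\zeta|^2=|z_1|^2+|z_2|^2$, so spheres in $\C^2$ correspond to level sets of $|\zeta|$. Fix such a level $c$. It is the one meant in the definition of an end.

Let $\Si$ be an embedded filling, and let $L$ be given by Theorem~\ref{t1}. By \eqref{prod},
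\[
M=\Phi(S^1\times\{c\}\times L)
\]
is a properly embedded Lagrangian with end $\beta$. An orbit in $M$ has Maslov index zero, since the action preserves the holomorphic volume form. A loop in $L$ has the same Maslov index in $M$ as in $L$. This is because the symplectic normal bundle of a slice $\C^2$ is trivialized by the generator of the action, which is tangent to $M$.

Conversely, the moment map is constant on a connected, invariant Lagrangian. If such a Lagrangian is embedded and has end $\beta$, it is therefore $\Phi(S^1\times\{c\}\times L)$ for an embedded Lagrangian $L\subset\C^2$ with end $\beta$. Part 1 now completes the proof of Theorem~\ref{t2}.

\section{Crossing changes and solid tori}\label{s4}

The extra circle makes it possible to change crossings without creating double points. Give $T^*S^1$ coordinates $(\varphi,q)$, and give $V\times T^*S^1$ the contact form $\la+q\,d\varphi$. For $\La\subset V$, write $\La\times S^1$ for its product with the zero section. Two $h$--principles are needed.
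\begin{itemize}
\item[(D)] Two Legendrian immersions of a circle in $V$ are homotopic through Legendrian immersions if they are homotopic and have the same rotation number, measured in a fixed trivialization of the contact planes (Gromov; see \cite{EM}).
\item[(E)] In a contact manifold of dimension at least five, two loose Legendrian embeddings of a closed, connected manifold that are formally Legendrian isotopic are Legendrian isotopic (Murphy \cite{M}).
\end{itemize}
The product of a stabilized knot with the zero section of $T^*S^1$ is loose. Indeed, a loose chart is the product of a zigzag with a large enough box about the zero section of $T^*\R$, and the cotangent bundle of an interval contains such boxes of every size. Looseness of spun knots is exploited in the same way by Dimitroglou Rizell and Golovko \cite{DRG}.

Let $\La$ be the link of Step 3. Choose a Legendrian link in $V$ that is an unlink in $S_1$ and whose components are homotopic in $V$ to those of $\La$. Steps 4--7 use only that the boundary is Legendrian, so they apply to disjoint discs bounded by this link. The result is an embedded Lagrangian $L^0$ with umbrellas that consists of $k$ planes. For large $|p|$ it is the cone over a link $\La^0$.

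Using Lemma~\ref{l1}, arrange that $\La^0$ is disjoint from $\La$ and that corresponding components have equal rotation numbers. Let $m\ge1$ be at least the number of umbrellas. Stabilize every component of both links $m$ times with each sign, in small disjoint balls. For $\La$ use the zigzags of Step 3, and for $\La^0$ use Lemma~\ref{l1}. Keep the same names for the results.

\begin{lemma}\label{l3}
The parametrized Legendrians $\La^0\times S^1$ and $\La\times S^1$ are Legendrian isotopic in $V\times T^*S^1$.
\end{lemma}

\begin{proof}
Move one component at a time, in the complement of the other tori. By (D), its two positions in $V$ are joined by Legendrian immersions $f_\tau$. Generically, this family has finitely many self-crossings and finitely many crossings with the other components.

Choose functions $\chi_\tau$ on the circle that vanish for $\tau=0,1$. Require them to take different values at the two branches of each self-crossing, and to be nonzero at each crossing with another component. For every $\ve>0$, the maps
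\[
(v,\varphi)\mapsto\big(f_\tau(v),\ \varphi,\ q=\ve\chi_\tau(v)\big)
\]
form an isotopy of embedded tori in the complement of the other tori. As $\ve\to0$ they converge in $C^1$ to Legendrian immersions. So for small $\ve$ they define a formal Legendrian isotopy. Both of its ends are loose in the complement of the other tori, and (E) applies.
\end{proof}

The symplectization of $V\times T^*S^1$ is the subset $\{p\ne0\}$ of $\C^2\times T^*S^1$. Apply the first part of the proof of Lemma~\ref{l1} to the isotopy of Lemma~\ref{l3}, cutting off where $|p|$ is large. This carries $L^0\times S^1$ to an embedded Lagrangian $M^0$, without moving it near its circles of umbrellas. Outside a compact set, $M^0$ is $C(\La)\times S^1$. It is parametrized by $k$ copies of $\R^2\times S^1$, and the parametrization can be taken to be the product one near those circles and near infinity. Multiplying $(p,q)$ by a small positive constant makes $|q|$ as small as we like on $M^0$.

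The count of Step 8 holds in each of the $k$ planes. So join the umbrellas to distinct cusp rays, of the same orientation, by disjoint half-lines in the abstract planes. The product of such a half-line with $S^1$ lies in $M^0$. By Weinstein's theorem it has a chart in $\R^4\times T^*S^1$ in which $M^0$ is the product of the image of $U$ with the zero section. Near the umbrella circle and near infinity, take this chart to be the product of the chart in Step 9 with the identity of $T^*S^1$.

In these charts, make the replacement \eqref{smooth} in the $\R^4$ factor, and then the perturbation of Step 10. The result is a smooth, properly embedded Lagrangian in $\C^2\times T^*S^1$, diffeomorphic to $k$ copies of $\R^2\times S^1$, on which $|q|$ is small. Outside a compact set it is the product of the zero section with a Lagrangian surface that has end $\beta$.

By \eqref{prod}, the map $\Phi(\varphi,c+2q,z_1,z_2)$ carries it to a properly embedded Lagrangian in $\mathcal Y$ with end $\beta$. The first homology of each component is generated by an orbit of the circle action in its invariant end, so the Maslov class is zero. This proves Theorem~\ref{t3}.

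\end{document}
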